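# Generating arbitrarily large optical cat states with the optimal number of weakly coupled free electrons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A free electron can herald an optical cat state, but the size of the cat is then set by the electron–photon coupling $g$. Here we show that a stream of electrons removes this restriction. Energy measurements under a coherent drive of real amplitude locate the light in phase space only up to a mirror reflection, and so leave it in a superposition of two coherent states. For every fixed $g>0$, monoenergetic electrons prepare in this way cats of arbitrarily large amplitude $\beta$, with fidelity and success probability both tending to one. The mean number of electrons is asymptotically $2\beta^2/g^2$, and shaping the electrons lowers it to $\beta^2/g^2$. We prove that both constants are optimal for independent electrons that cross the mode once. For sufficiently weak coupling, a feedback version guarantees an infidelity of at most $1/[3(\beta^2-1)]$, which is below 1% at $\beta=6$.

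## 1. Introduction

Superpositions of well-separated coherent states are a basic resource for quantum error correction and metrology, and large ones remain difficult to make at optical frequencies. Photon-induced near-field electron microscopy (PINEM) offers a route that needs no nonlinear medium. A passing electron becomes entangled with an optical mode, and measuring its energy changes the state of the light [1,2].

Sun, Fang, He and Liu [3] showed that one monoenergetic electron, postselected after meeting a coherent state, heralds a displaced cat. They found fidelities above 0.99 at selected couplings, with success probabilities of 0.76–2.0%. The large cat they report has amplitude 1.86 and fidelity 0.98, and needs $g=2$.

Shaped electrons do better. An ideal energy comb gives $|g\rangle\pm|-g\rangle$ for every outcome [4], and related cats follow from a single laser modulation [5] or from Talbot propagation [6]. In each case the amplitude is set by $g$. Sequences of electrons have been proposed for Fock states [7] and for postselected grid states [4]. Repeated passes of one electron can give five-photon Fock and NOON states without postselection [8]. To our knowledge, it has remained open whether weakly coupled single-pass electrons can make large unsqueezed cats with near certainty, and how many are needed.

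Here we answer both questions. We build on two known ideas. First, a measurement that cannot distinguish two regions of phase space leaves a superposition of them [9–11]. The closest precedent is that of Negretti, Poulsen and Mølmer [9], who combined nondemolition photon counting with coherent feeding. Second, continuous monitoring localizes an oscillator into a coherent wave packet [12]. What is new is a protocol for the linear free-electron interaction, with proved fidelity at any coupling and a cost that meets a matching lower bound.

## 2. Proposal and methods

We use the single-mode, lossless, recoil-free model of Refs. [1–4]. Let $|j\rangle_e$ be an electron that has lost $j$ photon energies, and let $b|j\rangle_e=|j+1\rangle_e$. The operator $b$ is unitary, and we write $b=e^{i\theta}$. One passage is described by

$$S=\exp[h(bA^\dagger-b^\dagger A)],\qquad A=a+\alpha ,\tag{1}$$

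with coupling $0<h\le g$ and a real drive $\alpha$. The coupling can be lowered from its maximum $g$ by moving the beam away from the structure.

The drive amounts to displacing the mode by $\alpha$ before the passage and back afterwards. Since $S$ factorizes, it can equally be applied to the electron in a separate classical PINEM zone. The mode starts in vacuum, so a single passage reproduces the scheme of Ref. [3].

Electrons are monoenergetic unless stated otherwise. In one step we also allow the combs

$$|\chi_d\rangle=\frac1{\sqrt d}\sum_{m=0}^{d-1}(-1)^m|2m\rangle_e,\qquad \langle b\rangle=0,\qquad s_d\equiv\langle\sin^2\theta\rangle=1-\frac1{2d}.\tag{2}$$

The case $d=1$ is the monoenergetic electron. Measuring the energy loss $j$ applies $K_j={}_e\langle j|S|\chi_d\rangle$ to the light. Three properties follow directly from Eq. (1).

- **(P1)** Each $K_j$ is a real matrix in the Fock basis. The conditional state therefore stays real, and hence symmetric about the real axis of phase space.
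- **(P2)** Averaged over $j$, a passage is the random displacement $D(he^{i\theta})$, with $\theta$ distributed as in the incident electron. This does not depend on $\alpha$.
- **(P3)** For $d=1$, $K_j$ maps the $n$th eigenstate of $A^\dagger A$ to the $(n+j)$th, with amplitude $\langle n+j|D(h)|n\rangle$.

By (P3), the electron spectrum measures the distance of the field from the point $-\alpha$. Two drives give two circles, which meet at mirror points $z$ and $z^*$. By (P1), no outcome favours either point. The natural targets are thus

$$|\mathrm{cat}\rangle\propto e^{i\vartheta}|z\rangle+e^{-i\vartheta}|z^*\rangle,\qquad z=x+iy,\tag{3}$$

which include the cats of Ref. [3]. We call $y$ the amplitude. The record determines $z$ and $\vartheta$. A real displacement within $\pi/4y$ of $-x$ turns Eq. (3) into the centred odd or even cat, with infidelity $O(y^{-2})$.

For a target amplitude $\beta$ and small constants $\gamma,\delta$, the protocol has three steps.

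1. **Growth.** Send $\lceil\delta\beta^2/g^2\rceil$ electrons in the state $|\chi_d\rangle$, with $h=g$ and $\alpha=0$.

2. **Ranging.** With $h=\beta^{-3/4}$, send $M=\lceil\beta^{7/4}\rceil$ electrons at $\alpha=\beta$ and another $M$ at $\alpha=-\beta$. From each batch form $\nu_\pm=\sum j^2/(2Mh^2)$, and set
$$\hat x=\frac{\nu_+-\nu_-}{4\beta},\qquad \hat y=\Big[\frac{\nu_++\nu_-}{2}-\beta^2-\hat x^2\Big]_+^{1/2},\tag{4}$$
where $[\cdot]_+$ is the positive part. If $\hat y<(1+\gamma)\beta$, return to step 1, keeping the light.

3. **Focusing.** With $h=\beta^{-7/8}$, send $T=\lceil\beta^{7/4}\ln\beta\rceil$ electrons at $\alpha=-\hat x+\sigma\hat y+u$. For each electron, draw $\sigma=\pm1$ and $u\in[0,1/h]$ uniformly and independently.

A run is abandoned if it needs more than $r_{\max}$ rounds of steps 1 and 2, or if $|\hat x|>L\beta$ on reaching step 3. The constants are fixed in text SI.

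## 3. Results and discussion

Our main result is that almost every record heralds a large cat.

**Theorem 1.** *Fix $g>0$, $d\ge1$ and $0<\varepsilon<1$. For all sufficiently large $\beta$, the protocol uses on average at most*

$$(1+\varepsilon)\,\frac{\beta^2}{s_d\,g^2}\tag{5}$$

*electrons. With probability at least $1-\varepsilon$, its output has fidelity $F\ge1-\beta^{-1/9}$ with a cat of amplitude $\beta\le y\le(1+\varepsilon)\beta$.*

The record determines the output state, so a failed run can be recognized and restarted from vacuum. This delivers the cat with probability one, at a further factor of at most $1/(1-\varepsilon)$ in cost.

The proof is given in texts SI–SIII. During growth the two mirror components perform a random walk, which ranging stops near the desired height. Focusing then views each component from two perpendicular directions and contracts it to a coherent state. Ranging and focusing together use only $O(\beta^{7/4}\ln\beta)$ electrons.

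The dither $u$ deals with the multi-path interference studied in Ref. [3]. When that interference nearly cancels a sideband, detecting it distorts a component strongly. Dithering makes such settings rare.

The cost in Eq. (5) cannot be lowered. Call a protocol *single-pass* if the mode starts in vacuum and each electron arrives in a fresh state and interacts once, with a coupling of modulus at most $g$. Outgoing electrons may be measured in any way, and the mode may be displaced or emptied between passages. Every choice, including when to stop, may depend on earlier outcomes.

**Theorem 2.** *Fix $g$, $P_s>0$ and $\varepsilon<1/4$. Suppose that, with probability at least $P_s$, a single-pass protocol outputs a state of fidelity at least $1-\varepsilon$ with a cat (3) of amplitude at least $\beta$. Then, as $\beta\to\infty$, its number $N$ of electrons obeys*

$$\mathbb E N\ge P_s\big(1-2\sqrt\varepsilon-o(1)\big)\frac{\beta^2}{g^2}\times\begin{cases}2&\text{for monoenergetic electrons,}\\ 1&\text{for arbitrary electron states.}\end{cases}\tag{6}$$

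*The second bound also holds if phase shifts of the mode and cats of any orientation are allowed.*

The proof is in text SIV. Since $s_1=1/2$ and $s_d\to1$, Theorem 1 attains both bounds as $P_s\to1$ and $\varepsilon\to0$. For the cats (3), electron shaping therefore saves exactly a factor of two. Multi-pass schemes such as that of Ref. [8] lie outside this class.

The error term in Theorem 1 decays slowly. At moderate amplitudes we obtain an explicit guarantee by updating the drive after every electron. Use monoenergetic electrons at fixed coupling $g$, and store two numbers, initially $(x,p)=(0,1)$. For each electron choose $\sigma=\pm1$ at random and set $\alpha=-x+\sigma\sqrt p$. After the outcome $j$, update

$$x\to x+\frac{\sigma}{2\sqrt p}\,\delta_{j,1},\qquad p\to p+\Big(1-\frac1{4p}\Big)\delta_{j,1}-g^2f,\tag{7}$$

where $f=2p$ if $p\ge2$ and $f=0$ otherwise. Stop when $p\ge\beta^2$ and the conditional state $\psi$, computed from the record, satisfies $\|[(a-x)^2+p]\psi\|^2\le4/3$.

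**Theorem 3.** *For each $\varepsilon>0$ there is a constant $C$ with the following property. For every $\beta\ge4$ and all sufficiently small $g$, this rule stops within $C\beta^2/g^2$ electrons with probability at least $1-\varepsilon$. Whenever it stops, the output has fidelity*

$$F\ge1-\frac1{3(\beta^2-1)}\tag{8}$$

*with a cat of amplitude $\sqrt p\ge\beta$.*

The proof is in text SV. The table compares these results with earlier schemes.

| Scheme | Amplitude | Fidelity | Success probability |
|---|---|---|---|
| Ref. [3], $g=0.95$ | 0.92 | 0.996 | 2.0% |
| Ref. [3], $g=2$ | 1.86 | 0.98 | 1.1% |
| One ideal comb electron [4] | $g$ | 1 | 1 |
| Theorem 3, small $g$ | $\ge6$ | $>0.99$ | $\ge1-\varepsilon$ |
| Theorem 3, small $g$ | $\ge19$ | $>0.999$ | $\ge1-\varepsilon$ |
| Theorem 1, any $g$ | unbounded | $\to1$ | $\ge1-\varepsilon$ |

These gains cost many electrons and require feedback. The theorems assume that every electron is detected with sideband resolution and that no photon is lost. We have not evaluated the threshold on $\beta$ in Theorem 1 or on $g$ in Theorem 3. As an order-of-magnitude estimate, a run at electron rate $R$ stores about $\beta^2$ photons for a time $\beta^2/(g^2R)$. The cavity decay rate must then satisfy $\kappa\ll g^2R/\beta^4$, which is demanding at optical frequencies.

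## 4. Conclusion

We have shown that the coupling strength limits how fast free electrons build an optical cat, but not how large the cat can be. Monoenergetic electrons, a real drive and energy measurements give cats of unbounded amplitude, with fidelity and success probability tending to one. The optimal single-pass cost is asymptotically $2\beta^2/g^2$ electrons, or $\beta^2/g^2$ with shaping. The best achievable size in the presence of loss remains open.

# Supplementary Material

The symbol $\mathbb E$ averages over records and random drives. In texts SI–SIII, implied constants may depend on $g$, $d$ and $\varepsilon$, but not on $\beta$.

## SI. Analysis of growth and ranging

Given the conditional state $\psi$, let $\zeta$ be a random point with the Husimi density $|\langle\zeta|\psi\rangle|^2/\pi$. This variable is auxiliary and is never measured. By (P2), averaging over the outcomes of later electrons adds an independent random displacement to $\zeta$.

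Let steps 1 and 2 run for a fixed number $r_{\max}$ of rounds. We may ignore the stopping rule for now, since it does not affect earlier rounds. By (P2), the averaged state is always a mixture of coherent states $|Z\rangle$. Here $Z$ is a sum of independent centred steps with $\sum h^2=O(\beta^2)$. Hence $\mathbb E\langle(A^\dagger A)^2\rangle=O(\beta^4)$ throughout.

**Lemma 1.** *After each round, $\Delta_\pm=|\zeta\pm\beta|^2-\nu_\pm$ satisfies $\mathbb E\Delta_\pm^2=O(\beta^{9/4})$.*

*Proof.* Consider one batch. By (P3), for a given record, different initial values of $A^\dagger A$ lead to orthogonal final states. The record and the final value of $A^\dagger A$ therefore have the law of a classical Markov chain $n_m=n_{m-1}+j_m$.

Given $n$, the variable $j-h^2$ is distributed as the observable $a^\dagger a-n+h(a+a^\dagger)$ in the state $|n\rangle$. Its first, second and fourth moments are

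$$0,\qquad h^2(2n+1),\qquad h^2(2n+1)+h^4(6n^2+6n+3).$$

Now write

$$\nu-n_M=\frac1M\sum_m\Big[\frac{j_m^2}{2h^2}-n_{m-1}-\frac{1+h^2}2\Big]+\frac1M\sum_m(n_{m-1}-n_M)+\frac{1+h^2}2 .$$

The first term is an average of martingale differences, with mean square $O((\beta^2h^{-2}+\beta^4)/M)$. Each $n_M-n_{m-1}$ is a martingale increment plus a drift of at most $Mh^2$, with mean square $O(Mh^2\beta^2+M^2h^4)$. Both are $O(\beta^{9/4})$.

By antinormal ordering, the Husimi mean of $(|\zeta+\alpha|^2-\nu)^2$ equals $\langle(A^\dagger A+1-\nu)^2\rangle+\langle A^\dagger A+1\rangle$. This proves the bound at the end of each batch. The second batch adds to $\zeta$ an independent displacement with second moment $Mh^2$ and fourth moment $O(M^2h^4)$. This changes $\Delta_+$ by $O(\beta^{9/4})$ in mean square. ∎

Equation (4) gives

$$\operatorname{Re}\zeta-\hat x=\frac{\Delta_+-\Delta_-}{4\beta},\qquad |(\operatorname{Im}\zeta)^2-\hat y^2|\le\frac{|\Delta_++\Delta_-|}2+|(\operatorname{Re}\zeta)^2-\hat x^2|.$$

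Thus $\hat x/\beta$ is bounded in probability, and $(|\operatorname{Im}\zeta|-\hat y)/\beta\to0$ in probability.

Put $\hat z=\hat x+i\hat y$ and $\Lambda=\beta^{3/16}$. Suppose that $\hat y\ge\beta$, that $|\hat x|\le L\beta$, and that both $|\Delta_\pm|$ are below a sufficiently small constant times $\beta\Lambda$. Then $\zeta$ lies within $\Lambda$ of $\hat z$ or $\hat z^*$. Chebyshev's inequality yields

$$\Pr\big[\hat y\ge\beta,\ |\hat x|\le L\beta,\ \operatorname{dist}(\zeta,\{\hat z,\hat z^*\})>\Lambda\big]=O(\beta^{-1/8}).\tag{S1}$$

We next count the rounds. Given the record through round $r$, the variable $\zeta_{r+1}$ has the law of $\zeta_r+\xi$ with $\xi$ independent. By the central limit theorem, $\operatorname{Im}\xi/\beta$ tends in law to a centred Gaussian $G$ of variance $\delta s_d$. Since $G$ is symmetric, every bounded Lipschitz function $\Psi$ satisfies

$$\mathbb E[\Psi(\hat y_{r+1}/\beta)\mid\text{record through round }r]-\mathbb E_G\Psi(|\hat y_r/\beta+G|)\to0$$

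in mean, with $\hat y_0=0$. By induction, $(\hat y_r/\beta)_{r\le r_{\max}}$ converges in law to $(|W_r|)_{r\le r_{\max}}$, where $W$ is the random walk with steps $G$.

Let $\tau$ be the first $r$ with $|W_r|\ge1+\gamma$. It has a geometric tail. The excess of a centred Gaussian over a positive level, given that it exceeds that level, is stochastically at most $|G|$. Wald's identity and Chebyshev's inequality therefore give

$$\delta s_d\,\mathbb E\tau=\mathbb EW_\tau^2\le(1+\gamma+\sqrt\delta)^2,\qquad \Pr[|W_\tau|>1+2\gamma]\le\delta/\gamma^2 .$$

Take $\gamma=\varepsilon/10$ and $\delta=\gamma^3$. Choose $r_{\max}$ so that $\Pr[\tau>r_{\max}]\le\gamma$. Then choose $L$ so that $\Pr[\max_r|\hat x_r|>L\beta]\le\gamma$ for large $\beta$.

The limiting walk has no atoms, and the number of rounds is bounded, so these estimates transfer to the protocol. With probability at least $1-3\gamma-o(1)$, it enters step 3 with

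$$(1+\gamma)\beta\le\hat y\le(1+2\gamma)\beta.\tag{S2}$$

Its mean number of growth electrons is at most $[(1+2\gamma)^2+o(1)]\beta^2/(s_dg^2)$. All other electrons number $O(\beta^{7/4}\ln\beta)$. This proves Eq. (5).

## SII. Focusing of one component

**Lemma 2.** *Let $\hat y\ge\beta$, and let $\varphi$ satisfy $\|(a-\hat z)^m\varphi\|\le\Lambda^m$ for $m=0,1,2$. Let $K_\omega$ be the operator applied by step 3 for the record $\omega$. Then there are numbers $c_\omega$ and $z_\omega$, with $|z_\omega-\hat z|\le\beta^{1/4}$, such that*

$$\mathbb E_{\rm drives}\sum_\omega\big\|K_\omega\varphi-c_\omega|z_\omega\rangle\big\|^2=O(\beta^{-1/8}).$$

*Proof.* We follow a centre $z$ that starts at $\hat z$ and depends on the record. It is used only in the analysis. Suppose $|z-\hat z|\le\beta^{1/4}$, and put

$$c=a-z,\qquad z+\alpha=\rho e^{i\phi},\qquad v=2h\rho,\qquad\lambda=\beta^{-1/4}.$$

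Then $S(\psi\otimes|0\rangle_e)=U(\psi\otimes\chi)$, where

$$U=e^{hH},\qquad H=bc^\dagger-b^\dagger c,\qquad \chi=e^{iv\sin(\theta-\phi)}|0\rangle_e=\sum_jJ_j(v)e^{-ij\phi}|j\rangle_e .$$

Since $z+\alpha=(\sigma+i)\hat y+O(\beta^{7/8})$, we have $e^{2i\phi}=i\sigma+O(\beta^{-1/8})$. Also $dv/du=2h\cos\phi$, with $|\cos\phi|\ge1/2$ for large $\beta$. Given $\sigma$, the variable $v$ thus has density at most one on an interval $I\subset[1,\infty)$ of length at most two.

*(i) Choice of the new centre.* Abbreviate $p=J_{j-1}(v)$ and $q=J_j(v)$, which have no common positive zero. After the outcome $j$, move the centre to $z+hw_j$, where

$$w_j=e^{i\phi}\Big(\frac{pq}{q^2+\lambda^2p^2}+\mu\Big).$$

Regard $w$ as a diagonal operator on the electron. Choose the real constant $\mu$ so that $e=(b-w)\chi$ is orthogonal to $\chi$. This choice can only reduce $\|e\|$ from its value at $\mu=0$, so

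$$\|e\|^2\le\eta(v)\equiv\sum_j\frac{\lambda^2p^4}{q^2+\lambda^2p^2}\le1 .$$

Moreover $|\mu|\le1$, $\|w\|\le1/\lambda$ and $w^\dagger=e^{-2i\phi}w$.

*(ii) Dithering makes $\eta$ small.* Let $\Phi_j=\lambda p^2\arctan(q/\lambda p)$, extended by zero where $p=0$. This function of $v$ is absolutely continuous. The Bessel relation $q'=p-jq/v$ gives

$$\frac{\lambda^2p^4}{q^2+\lambda^2p^2}=\Phi_j'-2\lambda pp'\arctan\frac q{\lambda p}+\frac{\lambda^2p^2q\,(jp/v+p')}{q^2+\lambda^2p^2}.$$

The last two terms have total modulus at most $\pi\lambda|pp'|+\frac\lambda2|p|\,(|jp|/v+|p'|)$. Parseval's identity gives

$$\sum_jp^2=1,\qquad\sum_jp'^2=\tfrac12,\qquad\sum_jj^2p^2=1+\tfrac12v^2.$$

In particular $|\sum_j\Phi_j|\le\pi\lambda/2$. Summing with Cauchy–Schwarz and integrating over $I$ gives $\int_I\eta\,dv=O(\lambda)$. Hence $\mathbb E\sqrt\eta=O(\beta^{-1/8})$.

*(iii) One passage.* For an unnormalized $\psi$, let $V=\|c\psi\|^2$ and $B=\|(c^\dagger c+1)\psi\|$. Since $U^\dagger cU=c+hb$,

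$$V'\equiv\sum_j\|(c-hw_j)K_j\psi\|^2=\|c\psi\otimes\chi+h\Delta\|^2,\qquad \Delta=(b-U^\dagger wU)\,\psi\otimes\chi .$$

The operator $w$ commutes with $c$ and $c^\dagger$. A displacement of size at most one changes $B$ by at most a constant factor. Taylor's formula with integral remainder therefore gives

$$\Delta=\psi\otimes e-h[w,H]\,\psi\otimes\chi+O(h^2B/\lambda),\qquad \|\Delta\|\le\sqrt\eta\,\|\psi\|+O(hB/\lambda).$$

We have $w\chi=b\chi-e$, $w^\dagger\chi=e^{-2i\phi}(b\chi-e)$ and $\langle\chi|b^2|\chi\rangle=0$. It follows that

$$\langle\chi|[w,b]|\chi\rangle=e^{2i\phi}+O(\sqrt\eta),\qquad \langle\chi|[w,b^\dagger]|\chi\rangle=-1+O(\sqrt\eta).$$

Insert $[w,H]=[w,b]c^\dagger-[w,b^\dagger]c$ and use $e\perp\chi$ to obtain

$$V'=(1-2h^2)V-2h^2\operatorname{Re}\big(e^{2i\phi}\langle c\psi|c^\dagger\psi\rangle\big)+h^2\,O\Big(\sqrt\eta\,(V+\|\psi\|^2)+\frac h\lambda B\sqrt V+\frac{h^2}{\lambda^2}B^2\Big).$$

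The second term describes squeezing. It nearly cancels between the two drives, because $\mathbb Ee^{2i\phi}=O(\beta^{-1/8})$ and $|\langle c\psi|c^\dagger\psi\rangle|\le V+\|\psi\|^2$. The term $O(hB\sqrt V/\lambda)$ is at most $V/2+O(h^2B^2/\lambda^2)$. For large $\beta$ we conclude that

$$\mathbb EV'\le(1-h^2)V+h^2\,O\big(\beta^{-1/8}\|\psi\|^2+\beta^{-5/4}B^2\big).\tag{S3}$$

*(iv) Iteration.* Call a record *lost* once $|z-\hat z|>\beta^{1/4}$, and put $t=Th^2=\ln\beta+o(1)$. All sums over records below include the average over drives.

For a record not yet lost,

$$B=O\big(\|[(a-\hat z)^\dagger(a-\hat z)+1]\psi\|+\beta^{1/2}\|\psi\|\big).$$

By (P2), the sum of $B^2$ over these records is $O(\Lambda^4+t^2+\beta)=O(\beta)$. The summed error in Eq. (S3) is thus $O(h^2\beta^{-1/8})$ per passage. After $T$ passages, the surviving records satisfy

$$\sum V\le e^{-t}\Lambda^2+O(\beta^{-1/8})=O(\beta^{-1/8}).$$

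For these records take $c_\omega=\langle z_\omega|K_\omega\varphi\rangle$. The inequality $c^\dagger c\ge1-|z\rangle\langle z|$ bounds their contribution to the lemma by $\sum V$.

Evaluate each lost record at the moment of loss. Telescoping Eq. (S3) gives $\sum\|(a-z)\psi\|^2\le\Lambda^2+O(t)$ over these records. By (P2), each passage increases the outcome sum of $\|(a-\hat z)\psi\|^2$ by exactly $h^2\|\psi\|^2$. Hence also $\sum\|(a-\hat z)\psi\|^2\le\Lambda^2+t$.

By the triangle inequality, the lost records have total weight $\sum\|\psi\|^2=O(\beta^{-1/2}\Lambda^2)=O(\beta^{-1/8})$. Later passages preserve this weight. For these records take $c_\omega=0$ and $z_\omega=\hat z$. ∎

## SIII. The created state compared with the ideal cat

We now complete the proof of Theorem 1. Let $\psi$ be the real state entering step 3, and let a bar denote complex conjugation in the Fock basis. Define

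$$\varphi=\int_{|\zeta-\hat z|\le\Lambda}|\zeta\rangle\langle\zeta|\psi\rangle\,\frac{d^2\zeta}\pi,\qquad \psi=\varphi+\bar\varphi+\psi_R .$$

An operator $\int\Psi(\zeta)|\zeta\rangle\langle\zeta|\,d^2\zeta/\pi$ has norm at most $\sup|\Psi|$. Taking $\Psi=(\zeta-\hat z)^m$ on the disc shows that $\varphi$ satisfies the hypothesis of Lemma 2.

Since $\psi$ is real, $\bar\varphi$ is the same integral over the mirror disc. Therefore $\psi_R=E\psi$, where $0\le E\le1$ is the integral of $|\zeta\rangle\langle\zeta|/\pi$ outside both discs. Thus $\|\psi_R\|^2\le\langle E\rangle$. By Eq. (S1), summed over the rounds, this has mean $O(\beta^{-1/8})$.

By (P1), $K_\omega\bar\varphi=\overline{K_\omega\varphi}$, so Lemma 2 controls both components at once:

$$\mathbb E\sum_\omega\big\|K_\omega\psi-c_\omega|z_\omega\rangle-c_\omega^*|z_\omega^*\rangle\big\|^2=O(\beta^{-1/8}).$$

Each summand is at least $\|K_\omega\psi\|^2(1-F_\omega)$, where $F_\omega$ is the fidelity with a cat (3) at $z_\omega$. By Markov's inequality, the probability of completing step 3 with $1-F>\beta^{-1/9}$ tends to zero. Finally, Eq. (S2) and $|z_\omega-\hat z|\le\beta^{1/4}$ place the amplitude in $[\beta,(1+\varepsilon)\beta]$. The total failure probability is at most $3\gamma+o(1)<\varepsilon$. ∎

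## SIV. Lower bound on the number of electrons

Let $Y=(a-a^\dagger)/2i$ and $\Gamma(u)=[|u|-\sqrt\beta]_+^2$. For a possibly mixed state of the light, define

$$\mathcal V=\inf_{z\in\mathbb C}\langle(a-z)^\dagger(a-z)\rangle,\qquad \mathcal W=\inf_{\mu\in\mathbb R}\langle\Gamma(Y-\mu)\rangle .$$

Both quantities are nonnegative and invariant under displacements. As infima of linear functions, they are concave in the state. Measuring outgoing electrons therefore cannot increase their means.

In a cat of amplitude $y\ge\beta$, each of the events $\pm Y\ge y-\sqrt\beta$ has probability $1/2-o(1)$. A state of fidelity at least $1-\varepsilon$ lies within trace distance $\sqrt\varepsilon$ of the cat. Each event then has probability at least $1/2-\sqrt\varepsilon-o(1)$. Convexity of $[\cdot]_+^2$ gives

$$\mathcal W\ge(1-2\sqrt\varepsilon-o(1))(y-2\sqrt\beta)^2,\qquad \mathcal V\ge\operatorname{Var}Y-\tfrac12\ge\mathcal W-\tfrac12 .\tag{S4}$$

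Tracing out any incident electron gives a random displacement, as in (P2). This raises $\mathcal V$ by $|h|^2(1-|\langle b\rangle|^2)\le g^2$. Phase shifts preserve $\mathcal V$, and emptying the mode sets it to zero. Hence $\mathcal V_m-mg^2$ is a supermartingale in the number $m$ of electrons. Optional stopping and Fatou's lemma give

$$\mathbb E\mathcal V_{\rm out}\le g^2\,\mathbb EN .$$

For a monoenergetic electron, the shift $\xi$ of $Y$ has mean zero and variance at most $g^2/2$. Since $\Gamma(u+\xi)\le\Gamma(u)+\Gamma'(u)\xi+\xi^2$, a passage raises $\mathcal W$ by at most $g^2/2$. Emptying the mode resets $\mathcal W$ to its vacuum value $\mathcal W_0=O(e^{-2\beta})$. The same argument gives

$$\mathbb E\mathcal W_{\rm out}\le\mathcal W_0+(g^2/2+\mathcal W_0)\,\mathbb EN .$$

Equation (S4) holds with probability at least $P_s$, so these two inequalities give Eq. (6). The last claim of Theorem 2 follows from the rotation invariance of $\mathcal V$. ∎

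## SV. The feedback protocol at weak coupling

Put $c=a-x$, $n=c^\dagger c$, $Q=c^2+p$ and $V=\|Q\psi\|^2$, with $\psi$ normalized. A function of this kind, with fixed $Q$, was used for two-photon dissipation in Ref. [13]. For $g\le1/2$, Eq. (7) keeps $p\ge1$.

*(i) $V$ controls the fidelity.* Positivity of the squared quadratures gives $\langle n\rangle+\frac12\ge|\langle c^2\rangle|$. Also $\langle n\rangle^2-\langle n\rangle\le\|c^2\psi\|^2$. Together these imply

$$p-\sqrt V-\tfrac12\le\langle n\rangle\le p+\sqrt V+1.\tag{S5}$$

Every state therefore satisfies

$$\langle QQ^\dagger\rangle=V+4\langle n\rangle+2\ge V-4\sqrt V+4p\ge4(p-1).$$

The nonzero spectrum of $Q^\dagger Q$ obeys the same bound. The kernel of $Q$ is spanned by $|x\pm i\sqrt p\rangle$, and the projection of a real state onto it has the form (3). Thus $1-F\le V/[4(p-1)]$, and the stopping rule gives Eq. (8).

*(ii) Drift of $V$.* Here $A=c+\sigma\sqrt p$. Equation (7) is equivalent to

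$$Q\to Q+\ell\,\delta_{j,1}-g^2f,\qquad \ell=1-\sigma c/\sqrt p .$$

For the analysis, abort if $x^2+p$ exceeds a constant $L$. Let each electron take a time $g^2$, and run up to time $t=C\beta^2$. Below, $o(1)$ refers to $g\to0$ at fixed $\beta$, $t$ and $L$.

Put $\tilde Q=Q-g^2f$. Property (P2) gives exactly

$$\sum_j\|\tilde QK_j\psi\|^2=\|\tilde Q\psi\|^2+4g^2\langle n\rangle+g^4.$$

In the term $j=1$ we must replace $\tilde Q$ by $\tilde Q+\ell$. Taylor's formula gives $K_1=gA^\dagger+O(g^2)$, and $QA^\dagger=A^\dagger Q+2c$. The mean change of $V$ in one passage is therefore $g^2\mathcal G+O(g^3)\langle(a^\dagger a+1)^4\rangle$, where

$$\mathcal G=\mathbb E_\sigma\|(\ell A^\dagger+2c)\psi\|^2+2\operatorname{Re}\big\langle(\mathbb E_\sigma A\ell^\dagger A^\dagger-f)Q\big\rangle .$$

By (P2), the averaged photon-number moments are bounded up to time $t$. The remainders thus sum to $o(1)$.

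Direct multiplication gives three identities:

$$\mathbb E_\sigma A\ell^\dagger A^\dagger=2p-Q^\dagger,\qquad \ell A^\dagger+2c=c+c^\dagger+\sigma\,\frac{p-n-1}{\sqrt p},$$

$$p(c+c^\dagger)^2+(p-n-1)^2=Q^\dagger Q+3n+1-p .$$

Combining them with Eq. (S5), we find

$$\mathcal G\le-2V+2+\frac{V+3\sqrt V+4}p+2(2p-f)\sqrt V.$$

The last term vanishes for $p\ge2$ and is at most $8\sqrt V$ otherwise. Hence

$$\mathcal G\le67-\frac V2\ \ \text{always},\qquad \mathcal G\le-\frac1{10}\ \ \text{if }p\ge16\text{ and }V\ge\frac43 .\tag{S6}$$

*(iii) Aborts are rare.* Initially $V=1$. By Eq. (S6), $\mathbb EV\le1+67t+o(1)$ at the end of the run. From $Q=a^2-2xa+x^2+p$ we obtain

$$x^2+p\le2\sqrt V+6\langle(a^\dagger a)^2\rangle^{1/2}.$$

By (P2), $\langle(a^\dagger a)^2\rangle$ is a submartingale with mean $O((1+t)^2)$. The abort probability is therefore $O((1+t)/L)+o(1)$.

*(iv) The rule stops.* At any time $s\le t$, Eq. (S6) bounds the mean of $V$ on the event that the run is still in progress by $134+o(1)$. By Eq. (S5), $\langle Y^2\rangle\le p+\sqrt V+1$. If $p<\beta^2$ and $V\le s$, the conditional state thus has

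$$|Y|\le2(\beta^2+\sqrt s+1)^{1/2}$$

with probability at least $3/4$.

Imagine that finished runs continue to receive electrons. By (P2), the averaged distribution of $Y$ then tends to a Gaussian of variance $s/2+1/4$, whatever the drives. Consequently

$$\Pr[\text{in progress at }s,\ p<\beta^2]\le\frac{134}s+O\Big(\frac{\beta+s^{1/4}}{\sqrt s}\Big)+o(1).$$

This probability is also at most one. Integrating over $s$ shows that the mean time spent with $p<\beta^2$ is $t_1=O(\beta\sqrt t+t^{3/4})+o(1)$, with an absolute implied constant.

At all other times before the end $t_{\rm end}$ of the run, we have $p\ge\beta^2\ge16$ and $V>4/3$. Equation (S6) then gives

$$0\le\mathbb EV_{\rm end}\le1+67t_1-\tfrac1{10}(\mathbb Et_{\rm end}-t_1)+o(1).$$

The probability of reaching time $t$ without stopping or aborting is at most $(10+671t_1)/t+o(1)=O(C^{-1/4})+o(1)$. Choose first $C$ large, depending only on $\varepsilon$, then $L$ large, and finally $g$ small. This proves Theorem 3. ∎
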